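# Rainbow Turán densities of trees by greedy embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Im, Kim, Lee and Seo proved that the rainbow Turán density of every tree is algebraic, and determined which edge densities of $k$ graphs force a rainbow copy of every $k$-edge tree. Their proofs rest on a limit theory for graph systems. We give short, finite proofs of both theorems. Apart from one textbook fact about field extensions, they use only greedy embedding and counting. They also reduce the error terms from $o(n^2)$ to $O(n)$.

## 1. Introduction

A *system* is a tuple $(G_1,\dots,G_k)$ of simple graphs on a common set $V$ of $n$ vertices. The edges of $G_i$ have *colour* $i$. A *rainbow copy* of a multigraph $H$ is a copy of $H$ whose edges are taken from distinct graphs $G_i$. Throughout, forbidden graphs have at least one edge.

Let $\mathrm{ex}^*_k(n,H)$ be the maximum of $\min_i e(G_i)$ over all systems with no rainbow $H$, and put
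$$\pi_k^*(H)=\lim_{n\to\infty}\mathrm{ex}_k^*(n,H)\Big/\binom n2 .$$

### Known results

Aharoni, DeVos, González Hermosillo de la Maza, Montejano and Šámal [1] showed that $\pi_3^*(K_3)=(52-4\sqrt7)/81$. Babiński and Grzesik [3] determined the density of the three-edge path for every $k$. Antoniuk, Grzesik, Prorok and Ruciński [2] did so for the four-edge path when $k\in\{5,6,9\}$.

The general results are the four main theorems of Im, Kim, Lee and Seo [4, Theorems 1.1–1.4].

* **(I)** The limit $\pi_k^*(H)$ exists for every multigraph $H$.
* **(II)** For every tree $T$, the density $\pi_k^*(T)$ can be computed by solving finitely many polynomial optimization problems, and it is an algebraic number.
* **(III)** Every $k$-edge tree $T$ satisfies $\pi_k^*(T)\le\pi_k^*(K_{1,k})=(1-1/k)^2$.
* **(IV)** Let $\alpha_1,\dots,\alpha_k\ge0$ satisfy $\sum_i(1-\sqrt{\alpha_i})<1$, and let $\varepsilon>0$. For large $n$, every system with $e(G_i)\ge(\alpha_i+\varepsilon)\binom n2$ for all $i$ contains a rainbow copy of every $k$-edge tree.

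The proofs in [4] are the only ones I know. They first establish compactness, sampling and removal theorems for graphon systems. Statement (II) then follows from the structure of an extremal graphon system and the transfer principle for real closed fields. Statement (IV) is proved by induction over trees with precoloured leaf edges. That induction needs a seven-variable optimization for a base case and a four-variable optimization for the inductive step.

### What is new

We prove (I)–(IV) without graph limits, regularity, removal lemmas or real algebraic geometry, and without using any result of [4]. Statements (III) and (IV) follow from the next theorem. Its proof treats all trees at once and replaces the induction and both optimizations by a single count.

**Theorem A.** *Let $\alpha_1,\dots,\alpha_k\ge0$ satisfy $\sum_i(1-\sqrt{\alpha_i})\le1$. If*
$$e(G_i)>\tfrac12\alpha_in^2+(k-1)n\qquad\text{for all } i,$$
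*then $(G_1,\dots,G_k)$ contains a rainbow copy of every tree with $k$ edges.*

A *pattern* is a finite set $P$ with $k$ symmetric relations $\sim_1,\dots,\sim_k$, loops allowed. A map $\sigma:V\to P$ defines a *blow-up* of $P$: the system in which distinct vertices $u,v$ are adjacent in colour $i$ exactly when $\sigma(u)\sim_i\sigma(v)$. Write
$$\Delta=\Big\{z\in\mathbb R_{\ge0}^P:\sum_{a\in P}z_a=1\Big\},\qquad f_i(z)=\sum_{(a,b):\,a\sim_ib}z_az_b .$$
The next theorem contains (II), with a single optimization problem.

**Theorem B.** *Let $T$ be a tree with $\ell$ edges, let $k\ge1$, and put $q=\ell k^\ell$. There is an explicit pattern $P$ with at most $2^q$ points such that the following hold.*

*(a) No blow-up of $P$ contains a rainbow $T$.*

*(b) Every system with no rainbow $T$ is contained in a blow-up of $P$ after at most $qn$ edges of each colour are deleted.*

*(c) We have $\mathrm{ex}_k^*(n,T)=\frac12\lambda n^2+O_{k,T}(n)$, where $\lambda=\max_{z\in\Delta}\min_if_i(z)$.*

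*(d) The number $\lambda=\pi_k^*(T)$ is algebraic.*

Sections 2, 3 and 4 prove Theorem A, Theorem B and (I), independently of one another. Section 5 shows in addition that the star is the only extremal tree in (III).

**Credit.** Deleting low-degree vertices and then embedding a tree greedily is classical. The new points in Section 2 are the deletion rule, the postponed leaf and the count. Classifying vertices by the rooted subtrees they carry is also the idea behind [4, Theorem 5.3] and behind homomorphism duality for trees (Nešetřil and Tardif [6]). Our pattern is a dual of that kind. The use of a derivation to prove algebraicity is a standard device.

## 2. Proof of Theorem A

Suppose that the system has no rainbow copy of some $k$-edge tree $T$. Say that a vertex *misses colour $i$ in* a set $S\subseteq V$ if it has fewer than $k$ neighbours of colour $i$ in $S$.

**Step 1: peeling.** Start with $S=V$. As long as some vertex of $S$ misses at least two colours in $S$, label it with two of these colours and remove it from $S$. Let $v_1,\dots,v_m$ be the removed vertices, in order, and let $U$ be the set that remains, possibly empty. Every vertex of $U$ misses at most one colour in $U$.

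**Step 2: every vertex of $U$ misses some colour in $V$.** Suppose that $u\in U$ misses no colour in $V$. Choose a leaf $y$ of $T$, with neighbour $x$. Map $x$ to $u$, and grow a rainbow copy of $T-y$ inside $U$, one edge at a time.

This is always possible. Before each step at most $k-2$ colours have been used, and the vertex from which we extend misses at most one colour in $U$. So it has $k$ neighbours in $U$ in some unused colour, and one of them is unoccupied.

Now one colour is left. In that colour $u$ has at least $k$ neighbours in $V$, of which at most $k-1$ are occupied. Mapping $y$ to a free one gives a rainbow $T$, a contradiction.

**Step 3: counting.** By Step 2 we can partition $U$ into sets $A_1,\dots,A_k$ so that the vertices of $A_i$ miss colour $i$ in $V$. Let $B_i$ be the set of indices $t$ for which $v_t$ has label $i$. Put
$$s_i=n-|A_i|,\qquad w_i=\sum_{t\in B_i}\Big(1-\frac{t-1/2}{m}\Big),$$
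so that $0\le w_i\le|B_i|\le m\le s_i$. (If $m=0$, the sums are empty.) Each $t\in[m]$ lies in exactly two of the sets $B_i$, so $\sum_iw_i=2(m-m/2)=m$. Also $\sum_is_i=kn-(n-m)$. Hence
$$\sum_{i=1}^k(s_i-w_i)=(k-1)n. \tag{1}$$

Delete from $G_i$ all edges that meet $A_i$ and, for each $t\in B_i$, all edges from $v_t$ to $V\setminus\{v_1,\dots,v_t\}$. This removes at most $(k-1)(|A_i|+|B_i|)\le(k-1)n$ edges. So the remaining graph $G_i'$ satisfies $2e(G_i')>\alpha_in^2$.

All edges of $G_i'$ lie in $V\setminus A_i$, which has $s_i$ vertices and contains $v_1,\dots,v_m$. For $t\in B_i$, the vertex $v_t$ is adjacent to none of the $s_i-t$ vertices of this set other than $v_1,\dots,v_t$. These non-edges are distinct for distinct $t$. Using first $|B_i|\le s_i$ and then $m\le s_i$, we get
$$
\begin{aligned}
2e(G_i')&\le s_i^2-s_i-2\sum_{t\in B_i}(s_i-t)\\
&\le s_i^2-2\sum_{t\in B_i}\big(s_i-(t-\tfrac12)\big)\\
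&\le s_i^2-2s_iw_i=(s_i-w_i)^2-w_i^2 .
\end{aligned}\tag{2}
$$
Thus $n\sqrt{\alpha_i}<s_i-w_i$ for every $i$. By (1), $\sum_i\sqrt{\alpha_i}<k-1$, contrary to the hypothesis. ∎

**Proof of (IV).** We may assume $\varepsilon\le1$. Let $n\ge2k/\varepsilon$. If $e(G_i)\ge(\alpha_i+\varepsilon)\binom n2$, then $\alpha_i+\varepsilon\le1$, and so
$$2e(G_i)\ge\alpha_in^2+\varepsilon n^2-n>\alpha_in^2+2(k-1)n.$$
Theorem A applies. ∎

**Sharpness, and proof of (III).** We recall the construction from [4]. Suppose that $\alpha_i\in[0,1]$ and $\sum_i(1-\sqrt{\alpha_i})\ge1$. Cover $V$ by sets $A_i$ of size $\lceil(1-\sqrt{\alpha_i})n\rceil$, and let $G_i$ be the clique on $V\setminus A_i$. Then $e(G_i)=\frac12\alpha_in^2-O(n)$. No vertex meets all $k$ colours, so there is no rainbow $K_{1,k}$. Taking every $\alpha_i=(1-1/k)^2$, both here and in Theorem A, gives (III). ∎

## 3. Proof of Theorem B

**The pattern.** Root $T$ at a vertex $r$, and always write an edge as $xy$ with $x$ the parent of $y$. Let $\Psi$ be the set of injective colourings $\psi:E(T)\to[k]$.

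We describe a vertex of a system by a set $a\subseteq\Psi\times E(T)$. Informally, $(\psi,xy)\in a$ will mean that the branch of $T$ beginning with $xy$, coloured by $\psi$, can be grown from that vertex.

Say that $a$ *supports* $(\psi,x)$ if $(\psi,xy)\in a$ for every child $y$ of $x$. This holds vacuously when $x$ has no children. Let $P$ consist of the sets $a$ that do not support $(\psi,r)$ for any $\psi$. Then $\emptyset\in P$ and $|P|\le2^q$.

For $a,b\in P$, possibly equal, put $a\sim_ib$ if the following holds for every pair $(\psi,xy)$ with $\psi(xy)=i$:
$$\text{whenever one of }a,b\text{ supports }(\psi,y),\text{ the other contains }(\psi,xy). \tag{3}$$

**Proof of (a).** Suppose that a blow-up contains a copy of $T$ coloured by $\psi\in\Psi$. Let $a_x\in P$ be the point assigned to the image of $x$. If $a_y$ supports $(\psi,y)$ for every child $y$ of $x$, then $a_x$ supports $(\psi,x)$ by (3). By induction from the leaves, $a_r$ supports $(\psi,r)$. This contradicts $a_r\in P$.

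**Proof of (b).** Given a system with no rainbow $T$, define sets $\sigma(v)\subseteq\Psi\times E(T)$ for all $v\in V$ by the following rule:

> $(\psi,xy)\in\sigma(v)$ if and only if $v$ has at least $\ell$ neighbours $u$ of colour $\psi(xy)$ such that $\sigma(u)$ supports $(\psi,y)$.

The rule for $xy$ refers only to edges below $y$, so it is a valid recursion from the leaves upward.

Suppose that some $\sigma(v)$ supports some $(\psi,r)$. Map $r$ to $v$ and embed $T$ from the root downward with colouring $\psi$, sending each $y$ to a vertex $u$ for which $\sigma(u)$ supports $(\psi,y)$. At each step the rule offers at least $\ell$ candidates, of which at most $\ell-1$ are occupied. This gives a rainbow $T$, a contradiction. Hence $\sigma$ maps $V$ into $P$.

For each $v$ and each $(\psi,xy)\notin\sigma(v)$, delete the edges $vu$ of colour $\psi(xy)$ for which $\sigma(u)$ supports $(\psi,y)$. By the rule there are fewer than $\ell$ of them. Each $\psi$ uses a given colour at most once, so each colour loses at most $\ell|\Psi|n\le qn$ edges. Every remaining edge $uv$ of colour $i$ satisfies $\sigma(u)\sim_i\sigma(v)$, since we deleted all edges that violate (3).

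**Proof of (c).** A blow-up whose class sizes are $z_an$, for $a\in P$, has $\frac12f_i(z)n^2+O(n)$ edges of colour $i$. So (b) gives the upper bound. For the lower bound, take an optimal $z\in\Delta$, round the numbers $z_an$ up or down to integers with sum $n$, and apply (a). The rounding changes each $f_i$ by $O_{k,T}(1/n)$.

**Proof of (d).** We use one textbook fact: a derivation of a field of characteristic zero extends to a derivation of any finite extension [5, Chapter VIII, §5].

Let $z\in\Delta$ be optimal, and let $K\subseteq\mathbb R$ be the field generated by its coordinates. Then $\lambda\in K$. Suppose that $\lambda$ is transcendental, and extend it to a transcendence basis of $K$ over $\mathbb Q$. The partial derivative $\partial/\partial\lambda$, on the field generated by this basis, extends to a derivation $D:K\to K$ with $D\lambda=1$.

Put $h=(Dz_a)_{a\in P}\in\mathbb R^P$. Then $\sum_ah_a=D1=0$, and $h_a=0$ whenever $z_a=0$. So $z+\eta h\in\Delta$ for small $\eta>0$. Each $f_i$ has integer coefficients, so whenever $f_i(z)=\lambda$ we have
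$$\nabla f_i(z)\cdot h=D\big(f_i(z)\big)=D\lambda=1.$$
For the other indices $i$ we already have $f_i(z)>\lambda$. Therefore $\min_if_i(z+\eta h)>\lambda$ for small $\eta>0$, contradicting the definition of $\lambda$. ∎

## 4. Proof of (I)

For trees, Theorem B already shows that the limit exists. For an arbitrary multigraph $H$, put $c_n=\mathrm{ex}_k^*(n,H)/\binom n2$.

Let $m\ge2$ and $n\ge m^2$. Choose vertices $v_1,\dots,v_m$ independently and uniformly from an extremal $n$-vertex system. Let $d_i$ be the fraction of pairs $s<t$ with $v_sv_t\in E(G_i)$. Then $\mathbb E d_i\ge c_n-1/n$. Disjoint pairs of indices give independent events, and each pair meets $2m-3$ pairs, including itself. Hence
$$\operatorname{Var}d_i\le\frac{2m-3}{4\binom m2}\le\frac1m .$$

By Chebyshev's inequality and a union bound, with probability at least $1/2$ every $d_i$ is at least $c_n-1/n-\sqrt{2k/m}$. The probability that two chosen vertices coincide is at most $\binom m2/n<1/2$. So some $m$ distinct vertices induce a system in which every colour has at least that density. This system has no rainbow $H$, and therefore
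$$c_m\ge c_n-1/n-\sqrt{2k/m}.$$
Taking the upper limit in $n$ and then the lower limit in $m$ gives $\liminf c_m\ge\limsup c_n$. ∎

## 5. Complements

The count in Section 2 also settles the case of equality in (III).

**Corollary.** *If a $k$-edge tree $T$ is not a star, then $\pi_k^*(T)<(1-1/k)^2$.*

*Proof.* Otherwise, apply Steps 1–3 to extremal systems and let $n\to\infty$. Relations (1) and (2) use only the absence of a rainbow $T$, and now $2e(G_i')\ge(1-1/k)^2n^2-o(n^2)$. Together these force $s_i-w_i=(1-1/k)n+o(n)$, and then $w_i=o(n)$. So the disjoint sets $A_i$ have size $n/k+o(n)$, and $G_i$ contains all but $o(n^2)$ of the pairs in $V\setminus A_i$.

Give the edges of $T$ distinct colours. Since $T$ is not a star, each vertex $x$ has a colour $j(x)$ that appears on no edge at $x$. Map each $x$ independently to a uniformly random vertex of $A_{j(x)}$. Both ends of the edge of colour $i$ land outside $A_i$. So with probability $1-o(1)$ we obtain a rainbow $T$, a contradiction. ∎

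**Precoloured trees.** The proof of Theorem B is unchanged if $\Psi$ is any set of injective colourings and only copies with these colourings are forbidden. It therefore also covers the precoloured version of (II) in [4, Corollary 5.4].

**The size of the pattern.** The number of classes must depend on $k$. For the two-edge path, disjoint cliques give $\pi_k^*\ge1/k^2$. However, in a blow-up with large classes and no rainbow two-edge path, each class meets at most one colour. So at least $k$ classes are needed. The bound $2^{2|V(T)|}$ on the number of steps in [4, Theorem 5.3] should accordingly be replaced by one that depends on $k$. This does not affect (I)–(IV).
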